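\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\ta}[1]{\langle #1\rangle}
\newcommand{\n}[1]{\|#1\|}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\title{On Tate's Acyclicity and Products of\\ Berkovich Spectra and Adic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a stably uniform affinoid over $\mathbb{C}_p$ which has no product with itself in the category of adic spaces, and a stably uniform Banach algebra which ceases to be sheafy over a larger ground field. We then define universally sheafy Banach algebras by an estimate on small polydiscs. They satisfy Tate's acyclicity on both the Berkovich spectrum and the adic spectrum, they include all affinoid algebras, and they are stable under ground field extensions and completed tensor products. Over a perfectoid field they form the largest class of sheafy algebras which contains the perfectoid algebras and is closed under completed tensor products. We also determine the largest such class of stably uniform algebras.
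\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field which is complete for a non-trivial non-Archimedean absolute value. A Banach $k$-algebra $A$ is {\it sheafy} if $\Spa(A,A^+)$ is an adic space for some ring of integral elements $A^+$. It is {\it uniform} if $A^\circ$ is bounded, and {\it stably uniform} if all its rational localisations are uniform. The sheaf condition on the Berkovich spectrum $\M(A)$ is more delicate, since the algebra attached to a rational domain may depend on the inequalities which define the domain (\cite{Mih}).

This paper is about which sheafy algebras admit products. We start from three known facts.

\begin{thm}[\cite{Tat} Theorem 8.2, \cite{Hub2} Theorem 2.2]\label{Tate}
Affinoid $k$-algebras in the sense of Tate are sheafy.
\end{thm}

\begin{thm}[\cite{Sch} Theorem 6.3, Proposition 6.18]\label{Scholze}
Over a perfectoid field, perfectoid algebras are stably uniform and sheafy, and the completed tensor product of two of them is perfectoid.
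\end{thm}

\begin{thm}[\cite{BV} Theorem 7, \cite{Mih}]\label{BVM}
Stably uniform Banach $k$-algebras are sheafy.
\end{thm}

Mihara's motivation for Theorem \ref{BVM} was to find a class of Banach algebras which contains both reduced affinoid algebras and perfectoid algebras, and on which one can build a geometry. A geometry needs products and base change. The usual existence theorems for fibre products of adic spaces assume that the relevant tensor products are sheafy (see \cite{Wed} \S 8.6). This leaves the following question.

\begin{qst}\label{q1}
Do two stably uniform affinoids over $k$ have a product in the category of adic spaces? Does a stably uniform algebra remain sheafy over a larger ground field?
\end{qst}

Over a perfectoid field, the sousperfectoid algebras of Hansen and Kedlaya (\cite{HK}, \cite{SW} \S 6.3) are closed under completed tensor products, but they do not include all affinoid algebras. One would like to know how far such a class can be enlarged.

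\begin{qst}\label{q2}
Is there a largest class of sheafy algebras which contains the perfectoid algebras and is closed under completed tensor products? If so, how does one recognise its members?
\end{qst}

Both parts of Question \ref{q1} have a negative answer over $\mathbb{C}_p$ (Theorems \ref{no product} and \ref{no base change}). Theorem \ref{no product} gives more than a non-sheafy tensor product: no adic space at all has the universal property of the product. Question \ref{q2} has an affirmative answer, which is our main result.

\begin{thm}\label{main}
Suppose that $k$ is perfectoid. Let $\mathscr{S}$ be the class of Banach $k$-algebras $A$ such that $A\hot_kP$ is sheafy for every perfectoid $k$-algebra $P$.
\begin{itemize}
\item[(i)] An algebra belongs to $\mathscr{S}$ if and only if it is {\rm universally sheafy}, that is, the Koszul complexes which present its localisations at polydiscs are exact with a constant independent of the centre (Definition \ref{def us}).
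\item[(ii)] The class $\mathscr{S}$ is closed under $\hot_k$. It is the largest class of sheafy algebras which has this property and contains the perfectoid algebras.
\item[(iii)] It is closed under rational localisations and finite projective algebras. It contains all sousperfectoid $k$-algebras, and all affinoid algebras, reduced or not, over all complete extensions of $k$.
\item[(iv)] For $A\in\mathscr{S}$, the algebra of a rational domain of $\M(A)$ depends only on the domain, and every finite rational covering of a rational domain is acyclic.
\item[(v)] The algebras $A$ for which every $A\hot_kP$ is stably uniform form the largest class of stably uniform algebras which contains the perfectoid algebras and is closed under $\hot_k$. This class contains all reduced affinoid $k$-algebras.
\end{itemize}
\end{thm}

Universally sheafy algebras are defined over any $k$, and their acyclicity and permanence properties hold over any $k$. We also construct fibre products over an affinoid base when one factor is flat and satisfies the same estimate on its fibres (Theorems \ref{fibre product} and \ref{characterisation}). We make no claim about non-flat fibre products.

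The main tool is a valuative criterion (Theorem \ref{criterion}). Roughly, a complex of flat modules is exact over a universally sheafy algebra as soon as it is exact at all points with one constant. On a sufficiently small polydisc such a complex is a small perturbation of its fibre at a point. We let the centre of the small polydisc move, and glue the resulting estimates on the space of centres. That space is an ordinary unit polydisc, whose integral cohomology vanishes, however complicated the algebra may be.

Several ingredients come from earlier work. The description of sheafiness by Koszul complexes appears in \cite{BK} and in the work of Clausen and Scholze \cite{CS}. The vanishing theorem for the polydisc is due to Bartenwerfer \cite{Bar} and van der Put \cite{Put}, and the cohomology of $\mathscr{O}^+$ is used as a criterion for sheafiness in \cite{HK}. The moving centre is modelled on the treatment of Bishop's property $(\beta)$ in complex operator theory (\cite{EP}). Our counter-examples follow Mihara's idea of assembling a sequence of algebras whose constants deteriorate. For rational domains with real radii, Kedlaya \cite{Ked1} proved sheafiness of the reified spectrum under uniformity or Noetherian hypotheses.

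\section{Preliminaries}

Fix $\varpi\in k$ with $0<|\varpi|<1$. An {\it extension} $L$ of $k$ is a complete real-valued field extending $k$. We write $O_L\supset\mm_L$ for its valuation ring and maximal ideal, and put $A_L=A\hot_kL$. Algebras are commutative and may be zero. A {\it point} of $A$ is a bounded $k$-algebra homomorphism from $A$ to an extension. Every non-zero $A$ has a point (\cite{Ber} Theorem 1.2.1). A {\it model} of $A$ is an open bounded $O_k$-subalgebra. Any model can be enlarged to contain finitely many given power-bounded elements. An $O_k$-algebra is {\it admissible} if it is torsion-free and topologically of finite type.

\subsection{Complexes}

Let $R$ be a torsion-free $O_k$-algebra. An $R$-module $M$ is {\it $\varpi$-flat} if $M/\varpi^m$ is flat over $R/\varpi^m$ for all $m\geq1$. A {\it complex} of length $\ell$ is a chain complex in degrees $0,\ldots,\ell$ whose terms are $\varpi$-flat over $O_k$. The $\varpi$-adic completion $\widehat{C}$ of a complex $C$ has torsion-free terms and the same reductions as $C$. We write $E(C)$ for $H_0(C)$ modulo its torsion.

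\begin{dfn}
Let $c\in\N$. A complex $C$ is {\it $c$-exact} if $\varpi^c$ kills $H_i(C/\varpi^m)$ for all $i\geq1$ and $m\geq1$. It is {\it $c$-null} if this also holds for $i=0$. A map of complexes is a {\it $c$-equivalence} if its cone is $c$-null.
\end{dfn}

These notions do not change under completion, and we use this without comment.

\begin{lmm}\label{complexes}
Let $C$ be a complex.
\begin{itemize}
\item[(i)] If $\varpi^c$ kills $H_i(C/\varpi^{c+1})$ for all $i\geq1$, then $C$ is $2c$-exact. If $C$ is $c$-exact with torsion-free terms, then $C\to E(C)$ is a $c$-equivalence.
\item[(ii)] $C$ is $c$-exact for some $c$ if and only if the complex $\widehat{C}[1/\varpi]$ of Banach spaces is exact in positive degrees and its last differential has closed image.
\item[(iii)] Let $F$ and $G$ be complexes of $R$-modules, where $F$ has length $\ell$ and its terms are $\varpi$-flat over $R$. If $F$ or $G$ is $c$-null, then $F\otimes_RG$ is $(\ell+1)c$-null.
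\item[(iv)] Let $C'$ be $c$-exact. If there is an $e$-equivalence between $C$ and $C'$, or there are maps $C\to C'\to C$ with composite $\varpi^e$, then $C$ is $(c+e)$-exact. If $(C,\varpi^ed)$ is $c$-exact, so is $(C,d)$.
\item[(v)] For complexes of $O_L$-modules, $c$-exactness is preserved by tensoring with a torsion-free $O_L$-module, and can be tested after extending $L$.
\end{itemize}
\end{lmm}

\begin{proof}
(i) We may assume that the terms are torsion-free. Put $H_i=H_i(C)$ and consider
\[
0\to H_i/\varpi^m\to H_i(C/\varpi^m)\to H_{i-1}[\varpi^m]\to0.
\]
The case $m=c+1$ shows that $\varpi^c$ kills the torsion of every $H_i$, and that $H_i$ modulo torsion is divisible for $i\geq1$. So for every $m$ and $i\geq1$, both outer terms are killed by $\varpi^c$. The kernel of the surjection $H_0/\varpi^m\to E(C)/\varpi^m$ is the image of the torsion of $H_0$. Both assertions follow.

(ii) We may assume $C=\widehat{C}$. If $C$ is $c$-exact, the bound on the torsion of the $H_i$ says that all differentials of $C[1/\varpi]$ are strict, so their images are closed. The divisibility says that boundaries are dense in the cycles in positive degrees. Conversely, the open mapping theorem gives a power of $\varpi$ which kills $H_i$ for $i\geq1$ and the torsion of $H_0$.

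(iii) Work modulo $\varpi^m$. If $G$ is $c$-null, filter $F$ by its $\ell+1$ terms. If $F$ is $c$-null, the tensor product is a derived one, and we filter $F/\varpi^m$ by its $\ell+1$ homology modules.

Part (iv) follows from the definitions and the long exact sequence, and (v) from the flatness of torsion-free modules and the faithful flatness of $O_L\to O_{L'}$.
\end{proof}

\subsection{Rational Localisations}

For a tuple $\alpha=(g;f_1,\ldots,f_r)$ in a ring $R$, let $K_\alpha(R)$ be the Koszul complex of the elements $gT_i-f_i$ of $R[T_1,\ldots,T_r]$. A {\it rational datum} in $A$ is such a tuple which generates the unit ideal. Its rational localisation $A_\alpha$ is the quotient of $A\ta{T}$ by the closure of the ideal $(gT_i-f_i)_i$. After scaling, $\alpha$ lies in a given model $A_0$, and the completion of $E(K_\alpha(A_0))$ is a model of $A_\alpha$. We say that $\alpha$ has {\it level $N$} if $\max_i\{|\xi(g)|,|\xi(f_i)|\}\geq|\varpi|^N$ at every point $\xi$ of $A$. Every rational datum has some level.

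\begin{lmm}\label{at a point}
Let $\alpha$ be a rational datum of level $N$ in $O_L$. If $|f_i|\leq|g|$ for all $i$, then the inclusion $O_L\to K_\alpha(O_L)$ and the evaluation $K_\alpha(O_L)\to O_L$ at $T=f/g$ are $N$-equivalences. Otherwise $K_\alpha(O_L)$ is $N$-null. In both cases it is $N$-exact.
\end{lmm}

\begin{proof}
In the first case the Koszul complex of $T-f/g$ is the direct sum of $O_L$ and a contractible complex. Multiplying its differential by $g$ gives $K_\alpha(O_L)$, and $g$ divides $\varpi^N$. In the second case choose $i$ with $|f_i|$ maximal. Modulo $\varpi^m$, the element $gT_i-f_i$ is $f_i$ times a unit, and it kills the Koszul homology.
\end{proof}

Part (i) of the next lemma is in \cite{Mih} for uniform algebras, and in \cite{Ked2} \S 1.8 for sheafy ones.

\begin{lmm}\label{strict}
Let $B$ be a sheafy Banach $k$-algebra.
\begin{itemize}
\item[(i)] For $h\in B$ there is a constant $C$ with $\n{Q}\leq C\n{(T-h)Q}$ for all $Q\in B\ta{T}$.
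\item[(ii)] With the same $C$, for all $\beta\in B$, $\lambda\in k$ and $N\geq1$,
\[
\n{(h+\lambda)^{N-1}\beta}\leq C\max\{1,|\lambda|\}^{2N}\max\{\n{\beta},\n{(h+\lambda)^N\beta}\}.
\]
\item[(iii)] For any model $B_0$ and $\alpha=(\varpi^s;f_1,\ldots,f_r)$ in $B_0$, the complex $K_\alpha(B_0)$ is $c$-exact for some $c$.
\end{itemize}
\end{lmm}

\begin{proof}
(i) The map $B\to B\ta{h}\times B\ta{h^{-1}}$ is a closed embedding, so it suffices to treat the two factors. If $\n{h}\leq1$, multiplication by $T-h$ is an isometry, as one sees from the last coefficient of maximal norm. If $\n{h^{-1}}\leq1$, the first such coefficient shows the same for $1-h^{-1}T$.

(ii) Apply (i) to $Q=\sum_{i<N}(h+\lambda)^{N-1-i}\beta(T+\lambda)^i$. We have $(T-h)Q=\beta(T+\lambda)^N-(h+\lambda)^N\beta$ and $Q(-\lambda)=(h+\lambda)^{N-1}\beta$.

(iii) Put $h_i=f_i/\varpi^s$. By induction, the Banach Koszul complex of $(T_i-h_i)_{i<r}$ is a strict resolution of the sheafy algebra $B'=B\ta{h_1,\ldots,h_{r-1}}$. Hence that of $(T_i-h_i)_{i\leq r}$ has the homology of $T_r-h_r\colon B'\ta{T_r}\to B'\ta{T_r}$. This map is injective with closed image by (i). Now use Lemma \ref{complexes} (ii).
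\end{proof}

\section{Exactness on Polydiscs}

We prove the valuative criterion for the unit polydisc in \S\ref{unit polydisc}, and transfer it to Banach algebras in \S\ref{us}.

\subsection{The Unit Polydisc}\label{unit polydisc}

Let $\mathbb{D}=\Spa(k\ta{Y},O_k\ta{Y})$, where $Y=(Y_1,\ldots,Y_n)$. It has the same sheaves as the rigid polydisc (\cite{Hub3} (1.1.11)). Let $\mathscr{I}$ be the sheaf of functions of supremum norm $<1$. The theorem of Bartenwerfer and van der Put states that $H^j(\mathbb{D},\mathscr{I})=0$ for all $j>0$ (\cite{Bar}, \cite{Put} Theorem 3.15; see also \cite{KST} \S 1).

\begin{prp}\label{polydisc}
Let $C$ be a complex of $\varpi$-flat $O_k[Y]$-modules of length $\ell$. Suppose that its fibre $C_y=C\otimes_{O_k[Y]}O_L$ at $Y=y$ is $c$-exact for every extension $L$ and every $y\in O_L^n$. Then $C$ is $(\ell c+1)$-exact. Moreover $\varpi^{\ell c+1}$ kills every element of $H_0(C/\varpi^m)$ which vanishes in all $H_0(C_y/\varpi^m)$.
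\end{prp}

\begin{proof}
The sheaf $\mathscr{Q}=\mathscr{I}/\varpi^m\mathscr{I}$ is acyclic, with global sections $\mm_k\otimes_{O_k}O_k[Y]/\varpi^m$. Its stalk at a point of $\mathbb{D}$ is $\mm_L/\varpi^m\mm_L$, where $L$ is the completed residue field with its valuation of height $1$. Each $C_i/\varpi^m$ is a filtered colimit of finite free $O_k[Y]/\varpi^m$-modules, and cohomology on the spectral space $\mathbb{D}$ commutes with filtered colimits. So the terms of $C\otimes_{O_k[Y]}\mathscr{Q}$ are acyclic, and its complex of global sections is $\mm_k\otimes C/\varpi^m$.

Let $\mathscr{H}_i$ be its homology sheaves. Their stalks are $\mm_L\otimes_{O_L}H_i(C_y/\varpi^m)$, so $\varpi^c\mathscr{H}_i=0$ for $i\geq1$. In the spectral sequence
\[
H^j(\mathbb{D},\mathscr{H}_i)\Longrightarrow\mm_k\otimes H_{i-j}(C/\varpi^m),
\]
each total degree contains at most $\ell$ terms with $i\geq1$. Hence $\varpi^{\ell c}$ kills $\mm_k\otimes H_i(C/\varpi^m)$ for $i\geq1$, and kills the kernel of $\mm_k\otimes H_0(C/\varpi^m)\to H^0(\mathbb{D},\mathscr{H}_0)$. For a class $z$ as in the statement, apply this to $\varpi\otimes z$.
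\end{proof}

\subsection{Universally Sheafy Algebras}\label{us}

Let $x=(x_1,\ldots,x_n)$ be a tuple in a model $A_0$ of $A$. For $s\geq1$, an extension $L$ and $y\in O_L^n$, define the {\it disc complex}
\[
D_y=D(x,s,y)=K_{(\varpi^s;\,x-y)}(A_0\otimes_{O_k}O_L),\qquad E_y=E(D_y).
\]
We denote its variables by $S_1,\ldots,S_n$. The ring $\widehat{E}_y$ is a model of the localisation $A_L\ta{(x-y)/\varpi^s}$, and $x\equiv y$ modulo $\varpi^sE_y$.

\begin{dfn}\label{def us}
The tuple $x$ is {\it controlled} if for every $s$ there is a $b(s)$ such that $D(x,s,y)$ is $b(s)$-exact for all $L$ and $y$. The algebra $A$ is {\it universally sheafy} if every tuple in $A^\circ$ is controlled.

More generally, suppose that $A_0$ is a $\varpi$-flat algebra over an admissible algebra $B_0$. We say that $A_0$ is {\it universally sheafy over $B_0$} if for every tuple $x$ in $A_0$ and every $s$, the complexes $K_{(\varpi^s;\,x-y)}(A_0\otimes_{B_0}O_L)$ are $b$-exact, with $b$ independent of $L$, of the $O_k$-algebra homomorphism $B_0\to O_L$ and of $y$.
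\end{dfn}

By Lemma \ref{complexes} (iv), being controlled does not depend on the model containing $x$.

\begin{thm}[Valuative Criterion]\label{criterion}
Let $R\to A_0$ be a homomorphism of torsion-free $O_k$-algebras. Suppose that $n$ elements of $R$ generate every $R/\varpi^m$ as an $O_k$-algebra, and that their image $x$ in $A_0$ is controlled. Let $F$ be a complex of $\varpi$-flat $R$-modules of length $\ell$, such that $F\otimes_{R,\xi}O_L$ is $c$-exact for every point $\xi\colon A\to L$. Put
\[
s=c+1,\qquad b=b(s),\qquad c'=(\ell+n)\bigl(2c+(\ell+1)b\bigr)+1.
\]
\begin{itemize}
\item[(i)] The complex $F\otimes_RA_0$ is $c'$-exact.
\item[(ii)] If an element of $H_0(F\otimes_RA_0/\varpi^m)$ vanishes in $H_0(F\otimes_RE_y/\varpi^m)$ for all $L$ and $y$, then it is killed by $\varpi^{b+c'}$.
\end{itemize}
\end{thm}

\begin{proof}
We first show that $F\otimes_RE_y$ is $2c$-exact. There is nothing to prove if $E_y/\varpi=0$. Otherwise the Banach $L$-algebra $\widehat{E}_y[1/\varpi]$ has a point. After extending $L$, we obtain a point $\xi\colon A\to L$ with $\xi(x)\equiv y$ modulo $\varpi^s$. Then $R$ acts on $E_y/\varpi^s$ through $\xi$, and hence
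\[
F\otimes_RE_y/\varpi^s\cong(F\otimes_{R,\xi}O_L/\varpi^s)\otimes_{O_L}E_y.
\]
Since $E_y$ is flat over $O_L$, the homology of this complex in positive degrees is killed by $\varpi^c$. Lemma \ref{complexes} (i) proves the claim.

The map $D_y\to E_y$ is a $b$-equivalence. By Lemma \ref{complexes} (iii) and (iv), $F\otimes_RD_y$ is therefore $(2c+(\ell+1)b)$-exact.

Now let the centre vary, and put
\[
C=F\otimes_RK_{(\varpi^s;\,x-Y)}(A_0[Y]).
\]
This is a complex of $\varpi$-flat $O_k[Y]$-modules of length $\ell+n$, with fibres $C_y=F\otimes_RD_y$. It is $c'$-exact by Proposition \ref{polydisc}. The elements $\varpi^sS_i-x_i+Y_i$ are polynomial coordinates on $A_0[Y,S]$ over $A_0[S]$. So the inclusion of $A_0[S]$ in their Koszul complex is an $A_0[S]$-linear homotopy equivalence, and $C$ is homotopy equivalent to $(F\otimes_RA_0)[S]$. The latter has $F\otimes_RA_0$ as a direct summand, which proves (i).

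If $z$ is as in (ii), then $\varpi^bz$ vanishes in every $H_0(C_y/\varpi^m)$, because $\varpi^b$ kills the torsion of $H_0(D_y)$. Apply the last assertion of Proposition \ref{polydisc}.
\end{proof}

We shall often apply the theorem over an extension $L$ to the algebra $A_L$. A controlled tuple of $A$ is controlled in $A_L$ with the same $b(s)$, so $c'$ does not depend on $L$.

\begin{prp}\label{generation}
Suppose that every finite subset of some dense subalgebra of $A$ lies in $k[x]$ for some controlled tuple $x$. Then $A$ is universally sheafy.
\end{prp}

\begin{proof}
Let $z$ be a tuple in a model $A_0$, and fix $s$. Changing $z$ modulo $\varpi^sA_0$ only translates the variables of $D(z,s,y)$. So we may assume that $z$ lies in $k[x]$ with $x$ controlled, and then enlarge $A_0$ to contain $x$. Write $\varpi^ez=p(x)$, where $p$ is a tuple in $O_k[X]$. For $y$ with entries in $O_L$, put
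\[
R=O_L[X],\qquad F=K_{(\varpi^{e+s};\,p-\varpi^ey)}(R).
\]
All fibres of $F$ are $(e+s)$-exact by Lemma \ref{at a point}. By Theorem \ref{criterion} over $L$, the complex $F\otimes_R(A_0\otimes O_L)$ is $c'$-exact with $c'$ independent of $L$ and $y$. This complex is $D(z,s,y)$ with its differential multiplied by $\varpi^e$, so Lemma \ref{complexes} (iv) applies.
\end{proof}

\begin{crl}\label{ground field}
For any extension $L$, the $k$-algebra $A$ is universally sheafy if and only if the $L$-algebra $A_L$ is.
\end{crl}

\begin{proof}
One direction is Proposition \ref{generation}. The other follows from Lemma \ref{complexes} (v), since any two extensions embed in a third.
\end{proof}

\section{Base Change and Berkovich Spectra}

In \S\ref{neg1} we show that stable uniformity does not guarantee sheafiness over a larger field. In \S\ref{aff1} we prove Tate's acyclicity for universally sheafy algebras and give examples of them.

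\subsection{Negative Facts}\label{neg1}

Both of our counter-examples come from the following construction. For $m\geq1$, choose $a_m\in O_k^2$, $c_m\in O_k\setminus\{0\}$ and an integer $N_m\geq2$. Put $R=k\ta{x_1,x_2}$ and $\Theta=k\ta{u,v}$. The ideal $I_m=(u^{N_m},v^{N_m})$ of $\Theta$ consists of the series $\sum F_{ij}u^iv^j$ with $F_{ij}=0$ whenever $i,j<N_m$. Let
\[
A_m=\{(f,f',\mu)\in\Theta\times\Theta\times k\mid f'-f\in I_m\}.
\]
This is a reduced affinoid algebra, and we give it the maximum norm, which is power-multiplicative. Define $\varphi_m\colon R\to A_m$ by $h\mapsto(h_m,h_m,h(a_m))$, where $h_m=h(a_m+c_m(u,v))$. Set
\[
\A=\Bigl\{(h,(z_m)_m)\in R\times\prod_mA_m\ \Big|\ \n{z_m-\varphi_m(h)}\to0\Bigr\},
\]
with the supremum norm. It is an $R$-algebra. Let $\alpha_m,\beta_m,\epsilon_m\in\A$ be the elements whose only non-zero component is $z_m=(0,u^{N_m},0)$, $(0,v^{N_m},0)$, $(0,0,1)$ respectively. They have norm $1$, and
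\begin{equation}\label{relation}
(x_1-a_{m,1})^{N_m}\beta_m=(x_2-a_{m,2})^{N_m}\alpha_m,\qquad(x_i-a_{m,i})\epsilon_m=0.
\end{equation}

\begin{lmm}\label{stably uniform}
Suppose that every $h$ in some dense subset $\Sigma$ of $R$ satisfies $\n{h_m-h(a_m)}<|h(a_m)|$ for all large $m$. Then $\A$ is stably uniform.
\end{lmm}

\begin{proof}
A small perturbation of a rational datum $\gamma=(g;f)$ does not change the localisation (\cite{Hub1} Lemma 3.10). So we may assume that there is an $M$ such that each entry $(h,(z_m))$ of $\gamma$ has $h\in\Sigma$, and has $z_m=\varphi_m(h)$ and the stated inequality for all $m>M$. The factors $A_1,\ldots,A_M$ split off, and reduced affinoid algebras are stably uniform (\cite{BGR} Theorem 6.2.4/1, Corollary 7.3.2/10).

In the remaining factor, $\gamma$ comes from $R$. As a Banach $R$-module this factor is the orthogonal sum $R\oplus\widehat{\bigoplus}_{m>M}A_m$. Its localisation, with the quotient norm, is therefore $R_\gamma\oplus\widehat{\bigoplus}(A_m)_\gamma$. The maps $R_\gamma\to(A_m)_\gamma$ are contractive, so the localisation embeds isometrically as a subalgebra of $R_\gamma\times\prod(A_m)_\gamma$.

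In $A_m$, each $f_i/g$ is a constant times an element $1+w$ with $\n{w}<1$. Hence $(A_m)_\gamma$ is either zero or isometric to $A_m$. Since $R_\gamma$ is uniform, so is the localisation.
\end{proof}

\begin{thm}\label{no base change}
Suppose that $k$ is algebraically closed and has a countable dense subfield, as is the case for $\mathbb{C}_p$. Then there are a stably uniform Banach $k$-algebra $\A$ and an extension $L$ such that $\A_L$ is not sheafy.
\end{thm}

\begin{proof}
Choose $c,c_m\in O_k$ such that $r_m=|c_m|$ decreases strictly to $r=|c|>0$. Let $\Sigma=\{p_1,p_2,\ldots\}$ be a dense subset of $R\setminus\{0\}$. Choose inductively closed bidiscs $\Delta_1\supset\Delta_2\supset\cdots$ of radii $r_m$ with centres in $O_k^2$, such that $\Delta_{m+1}$ lies in a residue class of $\Delta_m$ on which the normalised reduction of $p_m$ does not vanish. Choose $N_m$ with $(r_m/r)^{N_m-1}\geq m$. Then choose $m'\geq m$ with $(r_{m'}/r)^{N_m}\leq2$, and $a_m\in\Delta_{m'}(k)$. The resulting algebra $\A$ is stably uniform by Lemma \ref{stably uniform}.

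Let $L$ be a spherically complete extension, and take $t\in\bigcap_m\Delta_m(L)$. Put $h=(x_1-t_1)/c$ and $w=(x_2-t_2)/c$, and give $B=\A_L\ta{w}$ the quotient norm. Suppose that $\A_L$, and hence $B$, is sheafy. Fix $m$, and put $N=N_m$ and $\lambda=(t-a_m)/c$. Then $|\lambda_i|^N\leq2$, and (\ref{relation}) reads $(h+\lambda_1)^N\beta_m=(w+\lambda_2)^N\alpha_m$. This element has norm at most $2$ in $B$. By Lemma \ref{strict} (ii) over $L$,
\[
\n{(h+\lambda_1)^{N-1}\beta_m}_B\leq8C,
\]
where $C$ is independent of $m$.

For a lower bound, put $v_0=(t_2-a_{m,2})/c_m\in O_L$. For an element of $\A_L$ with $m$-th component $(f,f',\mu)$, write $f'-f=\sum F_{ij}u^iv^j$ and set
\[
\tau=\sum_{j\geq N}F_{N-1,j}\,v_0^{\,j-N}.
\]
This defines a functional $\tau$ of norm at most $1$. It vanishes on $w\A_L$, since $w$ acts on $f'-f$ as a multiple of $v-v_0$ and $F_{N-1,N-1}=0$. So $Q\mapsto\tau(Q(0))$ descends from $\A_L\ta{T}$ to a functional of norm at most $1$ on $B$. Its value at $(h+\lambda_1)^{N-1}\beta_m$ is $(c_m/c)^{N-1}$. Thus $m\leq8C$ for every $m$, which is absurd.
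\end{proof}

\subsection{Affirmative Facts}\label{aff1}

In the next theorem a rational datum $\alpha$ may carry real radii $\rho_i>0$. Then $A_\alpha$ is the corresponding quotient of the Tate algebra $A\{\rho^{-1}T\}$, and $\M_\alpha\subset\M(A)$ is the domain $|f_i|\leq\rho_i|g|$.

\begin{thm}[Tate's Acyclicity]\label{acyclicity}
Let $A$ be universally sheafy, and let $\alpha,\alpha_1,\ldots,\alpha_t$ be rational data with $\M_\alpha\subset\bigcup_i\M_{\alpha_i}$. Then
\[
0\to A_\alpha\to\prod_iA_\alpha\hot_AA_{\alpha_i}\to\prod_{i<j}A_\alpha\hot_AA_{\alpha_i}\hot_AA_{\alpha_j}\to\cdots
\]
is strictly exact. In particular $A_\alpha$ depends only on $\M_\alpha$, and $\Spa(A,A^+)$ is an adic space for every $A^+$.
\end{thm}

\begin{proof}
Exactness of a bounded complex of Banach spaces can be tested over an extension: shift it into positive degrees, choose lattices preserved by the differential, and use Lemma \ref{complexes} (ii) and (v). By Corollary \ref{ground field} we may thus assume that all radii lie in $|k^\times|$, and then that they equal $1$. Scale the data into a model $A_0$. Let $R=O_k[X]$ have one variable for each of their entries, and regard the data as tuples in $R$. For $I\subset\{1,\ldots,t\}$ put
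\[
K_I=K_\alpha(R)\otimes_R\bigotimes_{i\in I}K_{\alpha_i}(R),\qquad
F=K_\alpha(R)\otimes_R\bigotimes_{i=1}^t\operatorname{Cone}\bigl(R\to K_{\alpha_i}(R)\bigr).
\]
By Lemmas \ref{at a point} and \ref{complexes}, the fibres of $K_I$ at points of $A$ are $c$-exact for one $c$. By Theorem \ref{criterion}, $K_I\hot_RA$ is a resolution of the completed tensor product of $A_\alpha$ and the $A_{\alpha_i}$ with $i\in I$.

Let $N$ be a common level of the data. A point of $A$ either lies outside $\M_\alpha$ or lies in some $\M_{\alpha_i}$. In either case one tensor factor of the fibre of $F$ is $N$-null. So all these fibres are $c$-null for one $c$. Theorem \ref{criterion}, applied to $F$ shifted into positive degrees, shows that $F\hot_RA$ is exact. It is the total complex of a double complex whose columns are the resolutions above. Hence the \v{C}ech complex is exact, and it is strict by the open mapping theorem.

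If $\M_\alpha=\M_{\alpha'}$, the case $t=1$ gives $A_\alpha\cong A_\alpha\hot_AA_{\alpha'}\cong A_{\alpha'}$. Finally, a covering of a rational subset of $\Spa(A,A^+)$ covers in particular its points of height $1$.
\end{proof}

\begin{prp}\label{permanence}
If $A$ is universally sheafy, so are its rational localisations and all finite projective $A$-algebras.
\end{prp}

\begin{proof}
Let $\alpha=(g;f)$ be a rational datum in $A_0$. Put $E=E(K_\alpha(A_0))$, and let $t$ be the image of $T$ in $E$. By Proposition \ref{generation} it suffices to control $(x,t)$ for tuples $x$ in $A_0$ which contain the entries of $\alpha$. Regard $\alpha$ as a tuple in $O_k[X]$, and put
\[
G=K_{(\varpi^s;\,(X,T)-y)}(O_L[X,T]),\qquad F=G\otimes_{O_k[X,T]}K_\alpha(O_k[X]).
\]
The disc complex in question is $G\otimes_{O_k[X,T]}E$. By Theorem \ref{criterion} and Lemma \ref{complexes} (i), $K_\alpha(A_0)\to E$ is a $c$-equivalence for some $c$. So we may replace the disc complex by $F\otimes_{O_L[X]}(A_0\otimes O_L)$. By Lemmas \ref{at a point} and \ref{complexes} (iii), the fibre of $F$ at a point $\xi$ of $A_L$ is either $c_1$-null, or $c_1$-equivalent to the $s$-exact fibre of $G$ at $(\xi(x),\xi(f)/\xi(g))$. Here $c_1$ is independent of $L$, $y$ and $\xi$. Theorem \ref{criterion} over $L$ gives the required bound.

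Now let $A'$ be a finite projective $A$-algebra, and $x$ a tuple in a model $A'_0$. Write $A^r=A'\oplus Q$, and extend multiplication by $x_i$ by zero on $Q$. This gives commuting matrices $M_i$. Choose $e$ such that all $\varpi^eM_i$ have entries in $A_0$, and let $R_1\subset A_0$ be the $O_k$-algebra generated by these entries. Put $R=R_1\otimes O_L$, and let $F$ be the Koszul complex of the endomorphisms $\varpi^e(\varpi^sS_i-M_i+y_i)$ of $R[S]^r$.

At a point with algebraically closed field of values, the matrices preserve a full flag. This filters the fibre of $F$ by $r$ complexes as in Lemma \ref{at a point}, of level $e+s$. So all fibres are $r(e+s)$-exact, and $F\otimes_R(A_0\otimes O_L)$ is $c'$-exact with $c'$ independent of $L$ and $y$. Fixed multiples of the inclusion and the projection give maps $A'_0\to A_0^r\to A'_0$. By Lemma \ref{complexes} (iv), $x$ is controlled.
\end{proof}

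For affinoid algebras we use the flattening theorem (\cite{BL} Theorems 4.1 and 5.2): if a morphism of quasi-compact admissible formal schemes is flat on generic fibres, then its strict transform under some admissible blow-up of the target is flat.

\begin{thm}\label{affinoid}
If $B_0\to A_0$ is a flat homomorphism of admissible algebras, then $A_0$ is universally sheafy over $B_0$. Every affinoid algebra, in the sense of Tate or of Berkovich, is universally sheafy.
\end{thm}

\begin{proof}
Fix $x$ and $s$. The algebra $A_0\ta{Y,S}/(\varpi^sS-x+Y)\cong A_0\ta{S}$ is admissible. Its generic fibre is a Weierstrass domain in that of $A_0\ta{Y}$, and so is flat over that of $B_0\ta{Y}$. Take an admissible blow-up of $\operatorname{Spf}B_0\ta{Y}$ which flattens it, and cover the blow-up by finitely many affine open subsets $\operatorname{Spf}\Lambda$. Every homomorphism $B_0\ta{Y}\to O_L$ extends to one of these $\Lambda$, since finitely generated ideals of $O_L$ are principal.

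Let $C$ be the completion of $K_{(\varpi^s;\,x-Y)}(A_0\hot_{B_0}\Lambda)$. It is $b$-exact for some $b$, by Theorem \ref{Tate} and Lemma \ref{strict} (iii). The ring $E(C)$ is the strict transform, so it is flat over $\Lambda$. Thus the cone of $C\to E(C)$ is a $b$-null complex of $\varpi$-flat $\Lambda$-modules of length $n+1$. By Lemma \ref{complexes} (iii), $C\otimes_\Lambda O_L$ is $(n+2)b$-exact for every $\Lambda\to O_L$. This proves the first assertion.

The second follows by taking $B_0=O_k$ and using Corollary \ref{ground field}, since a Berkovich affinoid algebra becomes a Tate affinoid algebra over a suitable extension.
\end{proof}

\section{Products of Adic Spectra}

We show in \S\ref{neg2} that products of adic spaces need not exist. We construct products of universally sheafy spaces in \S\ref{aff2}, and treat stable uniformity in \S\ref{uniformity}. We write $\Spa A$ for $\Spa(A,A^\circ)$.

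\subsection{Negative Facts}\label{neg2}

Let $\Pi$ be the algebra of bounded sequences $(t_m)_{m\geq1}$ in $k$. It is perfectoid if $k$ is. For a set $J$ of indices, let $e_J\in\Pi$ be its characteristic function.

We shall test a hypothetical product on thickenings of $\Pi$. Let $\delta=(\delta_m)$ be a sequence in $(0,1]$ which tends to $0$. Give $W_m=k[u,\beta]/(u^{m+1},\beta^2)$ the norm for which the monomials are orthogonal and $\n{u^i\beta^j}=\delta_m^i$. Let $W_\delta$ be the algebra of bounded sequences in $\prod W_m$ whose non-constant parts tend to $0$. It contains $\Pi$. The kernel of the constant term map $W_\delta\to\Pi$ consists of limits of nilpotent elements, so $\Spa\Pi\to\Spa W_\delta$ is a homeomorphism.

\begin{lmm}\label{test}
Every open covering of a rational subset $U\subset\Spa\Pi$ is refined by the sets $U\cap\Spa(e_J\Pi)$, where $J$ runs through a finite partition of the indices. The algebras $\Pi$ and $W_\delta$ are sheafy.
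\end{lmm}

\begin{proof}
Let $g$ be the denominator of $U$, and $J=\{m\mid|g_m|\leq|\varpi|^N\}$. For large $N$, the idempotent $e_J$ vanishes on $U$. Since $g$ is invertible in $(1-e_J)\Pi$, the image of $\Pi$ is dense in $\mathscr{O}(U)$. By \cite{Hub2} Lemma 2.6, the covering is refined by sets $U_i=\{|t^{(j)}|\leq|t^{(i)}|\text{ for all }j\}$, and we may take the finitely many $t^{(i)}$ in $\Pi$. Partition the indices into sets $J_i$ such that $|t^{(i)}_m|=\max_j|t^{(j)}_m|$ for $m\in J_i$. Then $t^{(i)}$ divides each $t^{(j)}$ in $e_{J_i}\Pi$ with quotient of norm at most $1$. Hence $U\cap\Spa(e_{J_i}\Pi)\subset U_i$.

For either algebra, these idempotents decompose the \v{C}ech complex of a rational covering into \v{C}ech complexes of coverings which contain the whole space. The latter are exact.
\end{proof}

\begin{thm}\label{no product}
Suppose that the residue field of $k$ is infinite. There is a Banach $k$-algebra $\A$ such that $\A_L$ is stably uniform for every extension $L$, but neither $\Spa\A\times\Spa\A$ nor $\Spa\A\times\Spa\Pi$ exists in the category of adic spaces over $k$. In particular $\A\hot_k\A$ and $\A\hot_k\Pi$ are not sheafy.
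\end{thm}

\begin{proof}
Enumerate the non-zero polynomials in two variables over a countably infinite subfield of the residue field. Choose $a_m\in O_k^2$ whose reduction has coordinates in this subfield and is not a zero of the first $m$ polynomials. Then a non-zero polynomial over any larger field vanishes at only finitely many of these reductions. Form $\A$ as in \S\ref{neg1}, with $c_m=\varpi$ and $N_m=m+1$. Lemma \ref{stably uniform} applies over every extension, with $\Sigma$ the set of non-zero polynomials.

Let $A'$ be $\A$ or $\Pi$. It contains elements $y_1,y_2$ and idempotents $\epsilon_m$ of norm $1$ with $(y_i-a_{m,i})\epsilon_m=0$. For $\A$ take $y=x$, and for $\Pi$ take $y=(a_m)_m$ and $\epsilon_m=e_{\{m\}}$. In both cases there is a homomorphism $A'\to\Pi$ which respects these elements. For $\A$ it is given by the third components of the $z_m$.

For $(f,f',\mu)\in A_m$ write $f'-f=\sum F_{ij}u^iv^j$, and put
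\[
\psi_m(f,f',\mu)=f(u,0)+\beta\sum_{i\leq m}F_{i,m+1}u^i\ \in W_m.
\]
The sum defines a $\Theta$-linear map $I_m\to\Theta/(u^{m+1},v)$, which vanishes on $I_m^2$. So $\psi_m$ is a contractive ring homomorphism. The non-constant part of $\psi_m\varphi_m(h)$ has norm at most $\delta_m\n{h}$. Therefore the $\psi_m$ define a homomorphism $\A\to W_\delta$, whose composite with $W_\delta\to\Pi$ does not depend on $\delta$.

Suppose that $Z$ is a product of $\Spa\A$ and $\Spa A'$. The maps $\A\to W_\delta$ and $A'\to\Pi\subset W_\delta$ give a morphism $\Spa W_\delta\to Z$. Its restriction to $\Spa\Pi$, and hence its underlying continuous map, does not depend on $\delta$. By Lemma \ref{test} there is an infinite set $J$ such that $\Spa(e_J\Pi)$ maps into an affinoid open subspace $\Spa(B,B^+)$ of $Z$. So we have one sheafy Banach algebra $B$ over $\A$ and $A'$, with a compatible bounded homomorphism $B\to e_JW_\delta$ for every $\delta$.

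In $B$ put
\[
U=\frac{x_1-y_1}{\varpi},\qquad V=\frac{x_2-y_2}{\varpi},\qquad\alpha'_m=\alpha_m\epsilon_m,\qquad\beta'_m=\beta_m\epsilon_m,
\]
where $x,\alpha_m,\beta_m$ come from $\A$, and $y,\epsilon_m$ come from $A'$. The sequences $(\alpha'_m)$ and $(\beta'_m)$ are bounded, and $U^{m+1}\beta'_m=V^{m+1}\alpha'_m$ by (\ref{relation}). For $j\geq1$, the elements $(U/\varpi^j)^{m+1}\beta'_m$ are therefore bounded in the sheafy algebra $B\ta{V/\varpi^j}$. By Lemma \ref{strict} (ii), so are the elements $(U/\varpi^j)^m\beta'_m$.

Let $\overline{B}$ be the quotient of $B$ by the closure of $VB$. The map $B\to\overline{B}$ factors through every $B\ta{V/\varpi^j}$. Hence
\[
\eta_m=\n{U^m\beta'_m}_{\overline{B}}^{1/m}
\]
has upper limit at most $|\varpi|^j$ for every $j$, and so tends to $0$. Now take $\delta_m=\min\{1,2\eta_m+1/m\}$. The homomorphism $B\to e_JW_\delta$ kills $V$. For $m\in J$ it sends $U^m\beta'_m$ to $u^m\beta\in W_m$, which has norm $\delta_m^m$. So there is a constant $C$ with $\delta_m^m\leq C\eta_m^m\leq C2^{-m}\delta_m^m$ for all large $m\in J$. This is a contradiction.

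If $\A\hot_kA'$ were sheafy for some ring of integral elements, it would be so for all of them (\cite{Ked2} \S 1.6), and one of its adic spectra would be a product.
\end{proof}

\subsection{Affirmative Facts}\label{aff2}

In this subsection $B_0$ is an admissible algebra, $B=B_0[1/\varpi]$, and $A$ is a Banach $B$-algebra with a model $A_0$ which is a $\varpi$-flat $B_0$-algebra. When $B_0=O_k$ this is no restriction on $A$.

\begin{thm}\label{fibre product}
Suppose that $A_0$ is universally sheafy over $B_0$. Then $A\hot_BA'$ is universally sheafy for every Banach $B$-algebra $A'$ which is universally sheafy over $k$. In particular, universally sheafy $k$-algebras are closed under $\hot_k$.
\end{thm}

\begin{proof}
Choose a model $A'_0$ which contains the image of $B_0$. Then $A_0\hot_{B_0}A'_0$ is a model of $A\hot_BA'$. By Proposition \ref{generation} it suffices to control $(x,x')$, where $x$ is an $n$-tuple in $A_0$ and $x'$ is a tuple in $A'_0$. Given $s$, $L$ and a centre $(y,y')$, put
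\[
R=(B_0\otimes O_L)[X'],\qquad F=K_{(\varpi^s;\,x-y,\,X'-y')}\bigl((A_0\otimes O_L)[X']\bigr).
\]
The terms of $F$ are $\varpi$-flat over $R$. Map $R$ to $A'_0\otimes O_L$ by $X'\mapsto x'$. Then $F\otimes_R(A'_0\otimes O_L)$ is the disc complex of $(x,x')$. The fibre of $F$ at a point $\xi\colon A'_L\to L'$ is
\[
K_{(\varpi^s;\,x-y)}(A_0\otimes_{B_0}O_{L'})\otimes_{O_{L'}}K_{(\varpi^s;\,\xi(x')-y')}(O_{L'}).
\]
The first factor is $b$-exact by hypothesis. So the fibre is $(b+(n+1)s)$-exact, by Lemmas \ref{at a point} and \ref{complexes}. The tuple in $A'_0$ formed by $x'$ and by topological generators of $B_0$ is controlled. Theorem \ref{criterion} over $L$ now gives a bound independent of $L$ and $(y,y')$.
\end{proof}

It follows by the usual gluing that adic spaces over $k$ which are locally spectra of universally sheafy algebras have finite products and ground field extensions, and that these are spaces of the same kind.

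\begin{thm}\label{characterisation}
Suppose that $k$ is perfectoid. Then every perfectoid $k$-algebra is universally sheafy, and the following are equivalent:
\begin{itemize}
\item[(i)] $A_0$ is universally sheafy over $B_0$.
\item[(ii)] $A\hot_BA'$ is universally sheafy for every Banach $B$-algebra $A'$ which is universally sheafy over $k$.
\item[(iii)] $A\hot_BP$ is sheafy for every perfectoid $B$-algebra $P$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (iii), and suppose that (i) fails for some $x$ and $s$. For each $m$ choose $B_0\to O_{L_m}$ and $y_m$ such that $K_{(\varpi^s;\,x-y_m)}(A_0\otimes_{B_0}O_{L_m})$ is not $m$-exact. We may take $L_m$ algebraically closed. Then $P=(\prod_mO_{L_m})[1/\varpi]$ is a perfectoid $B$-algebra. Put $y=(y_m)_m$. By Lemma \ref{strict} (iii), $K_{(\varpi^s;\,x-y)}(A_0\otimes_{B_0}P^\circ)$ is $c$-exact for some $c$. Each of the chosen complexes is a direct summand of it, which is a contradiction. So (iii) implies (i).

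For $B_0=O_k$, this implication and Theorem \ref{Scholze} show that perfectoid algebras are universally sheafy. Hence (ii) implies (iii) by Theorem \ref{acyclicity}. Finally (i) implies (ii) by Theorem \ref{fibre product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)--(iv)]
Part (i) is Theorem \ref{characterisation} for $B_0=O_k$, and (iv) is Theorem \ref{acyclicity}. The class $\mathscr{S}$ is closed under $\hot_k$ by Theorem \ref{fibre product}, and by its definition it contains every other class as in (ii).

The permanence in (iii) is Proposition \ref{permanence}. Recall that $A$ is sousperfectoid if it is a direct summand, as a topological $A$-module, of a perfectoid $A$-algebra. Then $A\hot_kP$ is again sousperfectoid, and hence sheafy (\cite{SW} Proposition 6.3.4). If $A$ is affinoid over an extension $L$, then $A\hot_kP=A\hot_LP_L$. Both factors are universally sheafy over $L$, by Theorem \ref{affinoid} and Corollary \ref{ground field}, so the product is sheafy.
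\end{proof}

\subsection{Uniformity}\label{uniformity}

The field $k$ is arbitrary again.

\begin{dfn}
A controlled tuple $x$ is {\it uniformly controlled} if for every $s$ there is a $\nu(s)$ such that $\varpi^{\nu(s)}\widehat{E}_y[1/\varpi]^\circ\subset\widehat{E}_y$ for all $L$ and $y$. The algebra $A$ is {\it universally uniform} if every tuple in $A^\circ$ is uniformly controlled.
\end{dfn}

This condition does not depend on the model. By faithful flatness, the inclusion can be tested after extending $L$.

\begin{lmm}\label{uniform bound}
Let $x$ be a uniformly controlled $n$-tuple in $A_0$, and let $\alpha=(g;f_1,\ldots,f_r)$ be a rational datum of level $N$ with entries in $O_k[x]$. Then $\varpi^wA_\alpha^\circ$ lies in the completion of $E(K_\alpha(A_0))$, where $w$ depends only on $N$, $r$, $n$, $b(N+1)$ and $\nu(N+1)$.
\end{lmm}

\begin{proof}
Put $s=N+1$ and $\nu=\nu(s)$. Let $z\in A_0[T]$ and $m\geq1$ be such that $z/\varpi^m$ is power-bounded in $A_\alpha$. Such fractions are dense in $A_\alpha^\circ$. We claim that $\varpi^{N+\nu}z$ vanishes in $E_y[T]/(\varpi^m,gT-f)$ for every $y$.

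As in the proof of Theorem \ref{criterion}, we may assume that there is a point $\xi\colon A\to L$ with $g\equiv\xi(g)$ and $f_i\equiv\xi(f_i)$ modulo $\varpi^{N+1}E_y$. Suppose first that the largest $|\xi(f_i)|$ exceeds $|\xi(g)|$. Then $gT_i-f_i$ is $\xi(f_i)$ times a unit modulo $\varpi^m$, and $\varpi^N$ kills the whole quotient. Otherwise $g$ is $\xi(g)$ times a unit of $\widehat{E}_y$, and $t=f/g$ has entries in $\widehat{E}_y$. So $T\mapsto t$ defines a bounded homomorphism $A_\alpha\to\widehat{E}_y[1/\varpi]$, and $\varpi^\nu z(t)\in\varpi^m\widehat{E}_y$. Since $g(z-z(t))$ lies in the ideal $(gT-f)$, the claim follows.

Apply Theorem \ref{criterion} (ii) to the Koszul complex of a lift of $\alpha$ to $O_k[X]$, with $c=N$. It gives $\varpi^wz\in(\varpi^m,gT-f)A_0[T]$ for $w=N+\nu+b+c'$.
\end{proof}

In the proof of Proposition \ref{generation}, the localisations of $A_L$ at the polydiscs for $z$ were written as rational localisations of the fixed level $e+s$ with entries in $O_L[x]$. By Lemma \ref{uniform bound}, that proposition and Corollary \ref{ground field} therefore also hold for uniformly controlled tuples and universally uniform algebras.

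We also need the reduced fibre theorem (\cite{BLR} Theorem 2.1). Let $\mathfrak{X}\to\mathfrak{S}$ be a flat morphism of affine admissible formal schemes whose rigid fibres are geometrically reduced of pure dimension $d$. Then there are a quasi-compact admissible $\mathfrak{S}'\to\mathfrak{S}$ which is an \'etale covering on generic fibres, and a finite morphism $\mathfrak{X}'\to\mathfrak{X}\times_{\mathfrak{S}}\mathfrak{S}'$ which is an isomorphism on generic fibres, such that $\mathfrak{X}'\to\mathfrak{S}'$ is flat with geometrically reduced fibres.

\begin{thm}\label{uniform}
Universally uniform algebras have the following properties.
\begin{itemize}
\item[(i)] They are stably uniform over every extension of $k$.
\item[(ii)] They are closed under $\hot_k$.
\item[(iii)] They include all geometrically reduced affinoid $k$-algebras.
\item[(iv)] If $k$ is perfectoid, then $A$ is universally uniform if and only if $A\hot_kP$ is stably uniform for every perfectoid $k$-algebra $P$.
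\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{uniform bound} and the remark after it.

(ii) It suffices to treat tuples $(x,x')$ taken from the two factors. They are controlled by Theorem \ref{fibre product}, and $E_{(y,y')}=E_y\otimes_{O_L}E_{y'}$. We may assume that $L$ is algebraically closed and spherically complete with $|L^\times|=\mathbb{R}_{>0}$. Give $A_1=\widehat{E}_y[1/\varpi]$ and $A_2=\widehat{E}_{y'}[1/\varpi]$ their spectral norms. Their finite-dimensional subspaces have orthonormal bases. So the unit ball of $A_1\otimes_LA_2$ is $A_1^\circ\otimes A_2^\circ$, and its reduction is the tensor product of the two reductions. This is reduced, as the residue field is algebraically closed. Hence the tensor product norm is power-multiplicative, and the sum of the two constants $\nu(s)$ works for $(x,x')$.

(iii) After extending $k$, we may assume that $k$ is algebraically closed and that $A$ is a quotient of $k\ta{X}$. It suffices to treat the image $x$ of $X$, which is controlled by Theorem \ref{affinoid}.

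Suppose first that $A$ is equidimensional. In the proof of Theorem \ref{affinoid} with $B_0=O_k$, the rigid fibres of $\Lambda\to E(C)$ are Weierstrass domains in the spectrum of $A$. Apply the reduced fibre theorem to these maps. We obtain finitely many admissible $\Lambda$-algebras $\Lambda'$, and finite extensions $E(C)\hot_\Lambda\Lambda'\subset E'$ whose cokernels are killed by one power $\varpi^\nu$. After extending $L$, every $y$ lifts to a homomorphism $\Lambda'\to O_L$. The admissible $O_L$-algebra $E'\hot_{\Lambda'}O_L$ has reduced special fibre, so it is the ring of power-bounded elements of its generic fibre (\cite{BLR} Proposition 1.1). Multiplication by $\varpi^\nu$ carries it into $E(C)\hot_\Lambda O_L=\widehat{E}_y$, as required.

In general we use induction on the number of irreducible components. Write $A=A_1\times_{A_3}A_2$, where $A_1$ and $A_2$ are reduced quotients with fewer components. Let $A_{j,0}$ be the image of $O_k\ta{X}$ in $A_j$, and take $A_0=A_{1,0}\times_{A_{3,0}}A_{2,0}$. The disc complexes form an exact sequence
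\[
0\to D_y\to D_{1,y}\oplus D_{2,y}\to D_{3,y}\to0,
\]
which remains exact modulo $\varpi^m$. By Theorem \ref{affinoid}, all the $D_{j,y}$ are $b$-exact for one $b$. Let $\nu$ work for $A_1$ and $A_2$. If $z\in(A_0\otimes O_L)[S]$ and $z/\varpi^m$ is power-bounded, then $\varpi^{\nu+b}z$ vanishes in $H_0(D_{j,y}/\varpi^m)$ for $j=1,2$. Hence $\varpi^{\nu+2b}z$ vanishes in $H_0(D_y/\varpi^m)$, and $\nu+2b$ works for $A$.

(iv) Suppose that every $A\hot_kP$ is stably uniform. Then $A$ is universally sheafy by Theorems \ref{BVM} and \ref{characterisation}. If no $\nu$ works for some $x$ and $s$, choose for each $m$ an algebraically closed $L_m$ and a centre $y_m$ for which $\nu=m$ fails. Form $P$ and $y$ as in the proof of Theorem \ref{characterisation}. Every $\widehat{E}_{y_m}$ is a direct factor of the completion of $E(K_{(\varpi^s;\,x-y)}(A_0\otimes P^\circ))$. The latter is a model of a uniform algebra, so one $\nu$ works for all $m$, a contradiction. In particular perfectoid algebras are universally uniform, by Theorem \ref{Scholze}. The converse now follows from (i) and (ii).
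\end{proof}

A perfectoid field is perfect, so reduced affinoid algebras over it are geometrically reduced (\cite{Con} Lemma 3.3.1). Theorem \ref{main} (v) therefore follows from Theorem \ref{uniform}.

\end{document}
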